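\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Symmetric minors and type C Kazhdan-Lusztig ideals]{Symmetric minors as Gr\"obner bases for all type C Kazhdan-Lusztig ideals, with an extension to symbolic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Escobar, Fink, Rajchgot and Woo proved that the essential minors form a Gr\"obner basis for the ideal of the type~C Kazhdan-Lusztig variety $\mathcal N_{v,w}$ when $v$ is $123$-avoiding and the characteristic is zero. We remove both hypotheses. To each reduced word we attach a symmetric matrix whose entries are $0$, $\pm1$ and variables. Every type~C Kazhdan-Lusztig ideal, over every field, has a Gr\"obner basis consisting of minors of this matrix, for every diagonal term order. When $w$ is $123$-avoiding and $v$ is arbitrary, products of these minors form Gr\"obner bases for all symbolic powers. We show that this last statement does not extend to all $w$.
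\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\kk$ be a field of any characteristic. Let $G=Sp_{2n}(\kk)$ be the group of the form $\langle e_h,e_{\bar h}\rangle=\epsilon_h$, where $\bar h=2n+1-h$, and $\epsilon_h$ is $1$ for $h\le n$ and $-1$ for $h>n$. Its upper and lower triangular subgroups are $B^+$ and $B^-$. Its Weyl group $C_n$ consists of the permutations of $[2n]=\{1,\ldots,2n\}$ that commute with $w_0\colon h\mapsto\bar h$. For $v\le w$ in Bruhat order, the Kazhdan-Lusztig variety
\[
\mathcal N_{v,w}=\overline{B^+wB^+/B^+}\ \cap\ B^-vB^+/B^+
\]
is a transversal slice of a Schubert variety at the point $v$. A reduced word $Q$ for $w_0v$ gives Bott-Samelson coordinates on the cell $B^-vB^+/B^+$, and hence a prime ideal in a polynomial ring.

L.~Escobar, A.~Fink, J.~Rajchgot and A.~Woo \cite{EFRW} studied these ideals for \emph{small patches}, those with $v$ $123$-avoiding. Such a cell is a space of partially filled symmetric matrices. They proved that in characteristic zero the essential minors form a Gr\"obner basis for any diagonal term order, and they conjectured the same in odd characteristic. For other $v$, the entries of the general matrix in the cell are polynomials rather than variables. They gave examples in which its essential minors are not a Gr\"obner basis, and posed the general case as a problem \cite[\S8]{EFRW}.

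We show that their theorem holds for every $v$, provided the minors are taken in a different matrix. Cut each wire in the wiring diagram of $Q$ wherever it changes direction. The matrix $Z_Q$ has a row for each falling piece and a column for each rising piece, and it records where the pieces meet. It is symmetric, and its entries are $0$, $\pm1$ and the Bott-Samelson coordinates. For a small patch no wire is cut, and $Z_Q$ is the symmetric matrix of \cite{EFRW}. The precise forms of our main result are Theorems~\ref{thm:main} and~\ref{thm:symbolic}.

\begin{thm*}
Let $v\le w$ be any elements of $C_n$, let $Q$ be any reduced word for $w_0v$, and let $I$ be the ideal of $\mathcal N_{v,w}$. Fix any diagonal term order.
\begin{enumerate}
\item The essential minors of $Z_Q$ form a Gr\"obner basis for $I$.
\item If $w$ is $123$-avoiding, then for every $k\ge1$ an explicit set of products of minors of $Z_Q$ forms a Gr\"obner basis for the symbolic power $I^{(k)}$, and $\init(I^{(k)})=(\init I)^{(k)}$.
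\end{enumerate}
\end{thm*}

Part (1) contains the theorem of \cite{EFRW} and proves its conjectured extension, in characteristic $2$ as well (Corollary~\ref{cor:small}). Words without the letter $0$ give the type~A Kazhdan-Lusztig ideals, so both parts apply to those too.

The remaining hypotheses are needed. The diagonal term orders are exactly those that give the same initial ideals as in (1) for all $w$ (Proposition~\ref{prop:cone}). For a sufficiently large generic symmetric matrix, the equality in (2) holds for all $k$ if and only if $w$ is $123$-avoiding (Theorem~\ref{thm:sharp}). For some $w$, no set of products of minors is a Gr\"obner basis for $I^{(3)}$ (Example~\ref{ex:failure}).

Gr\"obner bases of minors were found by A.~Conca \cite{Conca} for symmetric determinantal ideals, by A.~Knutson and E.~Miller \cite{KM} for matrix Schubert varieties, by A.~Woo and A.~Yong \cite{WY} for Kazhdan-Lusztig ideals of type~A, and by B.~Elek and D.~Huang \cite{EH} in affine type~A. The initial ideal in (1) is the Stanley-Reisner ideal of a subword complex. This degeneration is due, in all Lie types, to Knutson \cite{K08,K09}, and Lemma~\ref{lem:peel} is a version of his inductive step. Wiring diagrams were used to compute Bott-Samelson matrices by M.~Snider \cite{Snider} and Huang \cite{Huang}. We compare the terms of a minor using the height functions familiar from planar matchings \cite{Propp}.

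Gr\"obner bases for symbolic powers of the classical determinantal ideals appear in work of W.~Bruns and Conca \cite{BC} and of S.~Sullivant \cite{Sullivant}, who also treats symmetric matrices. We follow Sullivant's strategy of first solving the problem for the initial ideal. Our solution uses network flows, in the spirit of A.~Frank's proof \cite{Frank} of the Greene-Kleitman theorem. A different approach to initial ideals of symbolic powers, through Frobenius splitting, is taken in \cite{KV,DMNSV,Reg}; we do not use it.

\subsubsection*{Outline of this paper}
Sections~\ref{sec:background} and~\ref{sec:KL} collect background and bound the initial ideals from above. In Section~\ref{sec:matrix} we define $Z_Q$ and state the main theorems. In Section~\ref{sec:routes} we find the leading terms of a family of minors. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Theorem~\ref{thm:symbolic} in Section~\ref{sec:flows}. Section~\ref{sec:beyond} concerns symbolic powers when $w$ contains $123$.

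\section{Background}\label{sec:background}

In all proofs we take $\kk$ algebraically closed. This loses nothing. Theorem~\ref{thm:main} gives generators with integer coefficients for our prime ideals, and both initial ideals and symbolic powers of geometrically prime ideals commute with field extension.

\subsection{Gr\"obner bases and initial ideals}
Let $R=\kk[z_1,\ldots,z_\ell]$, and let $\prec$ be a term order. A subset of an ideal $I$ is a \textbf{Gr\"obner basis} if its leading monomials generate the initial ideal $\init_\prec I$. The monomials outside $\init_\prec I$ form a basis of $R/I$. Hence, for any two term orders,
\begin{equation}\label{eq:compare}
\init_\prec I\subseteq\init_{\prec'}I\quad\Longrightarrow\quad\init_\prec I=\init_{\prec'}I.
\end{equation}

\subsection{Symbolic powers}
Let $I\subseteq R$ be radical. By the Zariski-Nagata theorem \cite{EiHo}, the \textbf{symbolic power} $I^{(k)}$ consists of the polynomials vanishing to order at least $k$ at every zero of $I$. Equivalently, $f\in I^{(k)}$ if and only if $\partial^{(\bb)}f\in I$ for all $|\bb|<k$, where $\partial^{(\bb)}z^\ba=\binom{\ba}{\bb}z^{\ba-\bb}$ is the Hasse derivative. We put $I^{(k)}=R$ for $k\le0$.

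For $P\subseteq[\ell]$ write $\mathfrak p_P=\langle z_t:t\in P\rangle$ and $\ba(P)=\sum_{t\in P}a_t$. The next lemma is a form of an observation in \cite{Sullivant}.

\begin{lemma}\label{lem:sullivant}
If $I$ is radical and $\init_\prec I\subseteq\mathfrak p_P$, then $\init_\prec(I^{(k)})\subseteq\mathfrak p_P^k$.
\end{lemma}

\begin{proof}
Let $f\in I^{(k)}$ have leading monomial $z^\ba$, and let $\bb$ agree with $\ba$ on $P$ and vanish elsewhere. Since $\binom\ba\bb=1$, the leading monomial of $\partial^{(\bb)}f$ is $z^{\ba-\bb}\notin\mathfrak p_P$. So $\partial^{(\bb)}f\notin I$, and $\ba(P)=|\bb|\ge k$.
\end{proof}

\section{Kazhdan-Lusztig varieties}\label{sec:KL}

\subsection{Coordinates and rank conditions}
The simple reflections of $C_n$ are $c_0=s_n$ and $c_i=s_{n-i}s_{n+i}$ for $0<i<n$, where $s_j$ exchanges $j$ and $j+1$. We translate all varieties by $w_0$. Thus we fix a reduced word $Q=(\alpha_1,\ldots,\alpha_\ell)$ for $w_0v$, and we put
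\[
u=w_0w .
\]
Note that $w$ avoids $123$ exactly when $u$ avoids $321$.

Let $x_i(z)$ be the $i$th simple root subgroup of $G$, and let $\dot c_i\in G$ be a signed permutation matrix representing $c_i$. The matrix
\[
g=g_Q(z)=x_{\alpha_1}(\pm z_1)\dot c_{\alpha_1}\cdots x_{\alpha_\ell}(\pm z_\ell)\dot c_{\alpha_\ell}
\]
identifies $\kk^\ell$ with $B^+w_0vB^+/B^+$. The signs and representatives may be chosen separately for each factor. These choices affect only the signs of the variables and of the columns of $g$.

Let $Y_{Q,u}=\{z:g_Q(z)\in B^-uB^+\}$ and $V_{Q,u}=\bigcup_{y\ge u}Y_{Q,y}$. Then $V_{Q,u}$ is the closed subset of $\kk^\ell$ corresponding to $\mathcal N_{v,w}$. It is nonempty exactly when $u\le w_0v$, and in that case it is irreducible, with $Y_{Q,u}$ as a dense subset \cite{Richardson}. Its vanishing ideal $I_{Q,u}\subseteq R$ is the \textbf{Kazhdan-Lusztig ideal}.

For $y\in C_n$ and $0\le p,q\le2n$, put
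\[
\kappa_y(p,q)=\#\{h\le q:y(h)>p\}.
\]
On $Y_{Q,y}$ this is the dimension of the kernel of the northwest $p\times q$ submatrix $g_{[p],[q]}$. We have $y\ge u$ if and only if $\kappa_y\ge\kappa_u$ everywhere \cite[Chapters 2 and 8]{BB}.

Call a set $\mathcal E$ of pairs $(p,q)$ \textbf{sufficient} for $u$ if every $y\in C_n$ with $\kappa_y\ge\kappa_u$ on $\mathcal E$ satisfies $y\ge u$. The set of all pairs is sufficient, and so is D.~Anderson's much smaller essential set \cite{Anderson}. In the notation of \cite[\S3.4]{EFRW}, the latter is $\{(p,q):(\bar p,q)\in E(w)\}$, and $r_w(\bar p,q)=q-\kappa_u(p,q)$.

\subsection{Subword complexes}
Let $\mathcal P(Q,u)$ be the set of $P\subseteq[\ell]$ for which $(\alpha_t)_{t\in P}$ is a reduced word for $u$. The Stanley-Reisner ideal of the subword complex \cite{KM} and its symbolic powers are
\[
K_{Q,u}=\bigcap_{P\in\mathcal P(Q,u)}\mathfrak p_P,\qquad K_{Q,u}^{(k)}=\bigcap_{P\in\mathcal P(Q,u)}\mathfrak p_P^k .
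\]

\begin{lemma}\label{lem:peel}
Let $Q'$ be $Q$ without its last letter, and let $c=c_{\alpha_\ell}$. Let $f=\sum_{i=0}^af_iz_\ell^i\in I_{Q,u}^{(k)}$, with $f_i\in\kk[z_1,\ldots,z_{\ell-1}]$. Then
\begin{enumerate}
\item $f_a\in I_{Q',u}^{(k)}$;
\item if $uc<u$, then $f_a\in I_{Q',uc}^{(k-a)}$.
\end{enumerate}
The same holds for the first letter, with $cu$ in place of $uc$.
\end{lemma}

\begin{proof}
For $z'\in\kk^{\ell-1}$, the cosets $g_Q(z',\zeta)B^+$ with $\zeta\in\kk$ form a projective line together with $g_{Q'}(z')B^+$, which is the point $\zeta=\infty$. This line is a fiber of the projection that forgets $c$. It therefore meets exactly two $B^-$-orbits, indexed by some $y<yc$, and it meets the orbit of $yc$ in a single point.

First let $k=1$, and take $z'\in Y_{Q',u}$. If $uc>u$, all but one point of the line over $z'$ lie in the orbit of $u$, so every $f_i(z')$ is zero.

Suppose instead that $uc<u$. Over a point of $Y_{Q',uc}$, the single point in the orbit of $u$ is finite. So the projection of $V_{Q,u}$ to $\kk^{\ell-1}$ contains $Y_{Q',uc}$. This proves (2), whose only nontrivial case is $a=0$. The closure $\overline V$ of $V_{Q,u}$ in $\kk^{\ell-1}\times\mathbb P^1$ has closed projection, which therefore contains $V_{Q',uc}$, and in particular $z'$. All finite points over $z'$ lie in the orbit of $uc$, so $(z',\infty)\in\overline V$. The homogenization of $f$ in $z_\ell$ vanishes there, so $f_a(z')=0$. This proves (1).

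For general $k$, let $\bb\in\mathbb N^{\ell-1}$. For (1), apply the case $k=1$ to $\partial^{(\bb,0)}f$ with $|\bb|<k$. For (2), apply it to $\partial^{(\bb,a)}f=\partial^{(\bb)}f_a$ with $|\bb|<k-a$. Finally, transposing $g$ reverses $Q$ and inverts $u$, which gives the last assertion.
\end{proof}

\begin{cor}\label{cor:upper}
For the lexicographic order with $z_\ell>\cdots>z_1$, we have $\init_{\mathrm{lex}}I_{Q,u}\subseteq K_{Q,u}$.
\end{cor}

\begin{proof}
Let $P\in\mathcal P(Q,u)$. We show by induction on $\ell$ that $\init_{\mathrm{lex}}I_{Q,u}\subseteq\mathfrak p_P$. If $\ell=0$, then $u=1$ and $I_{Q,u}=0$. Otherwise let $0\ne f\in I_{Q,u}$ have degree $a$ in $z_\ell$, so that $\init f=z_\ell^a\init f_a$. If $\ell\notin P$, use Lemma~\ref{lem:peel}(1). If $\ell\in P$ and $a=0$, use Lemma~\ref{lem:peel}(2). If $\ell\in P$ and $a>0$, there is nothing to prove.
\end{proof}

\section{A symmetric matrix for every patch}\label{sec:matrix}

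From now on we assume $u\le w_0v$.

\subsection{Wiring diagrams and symmetric matrices}
Draw $2n$ wires from left to right at \textbf{heights} $1,\ldots,2n$, counted from the top. Label each wire by the height of its left end. For $t\in[\ell]$ put
\[
L_t=\{n-\alpha_t,\ n+\alpha_t\}.
\]
At abscissa $t$, which we call \textbf{step} $t$, let the wires at heights $j$ and $j+1$ cross for each $j\in L_t$. Since $Q$ is reduced, two wires cross at most once. For $0\le j\le 2n$, \textbf{level} $j$ is the space with exactly $j$ wires above it, together with the crossings between heights $j$ and $j+1$. Note that $L_t$ never contains two adjacent levels.

Suppose a wire ascends at one crossing and descends at its next crossing, at step $t$. Then we mark a \textbf{peak} on the wire at abscissa $t-\frac13$. A descent followed by an ascent gives a \textbf{valley} in the same way. Peaks and valleys are called \textbf{turns}. They cut the wires into \textbf{rising} and \textbf{falling segments}. A wire with no crossings counts as falling if it is in the upper half, and as rising otherwise.

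\begin{defn}
The matrix $Z_Q$ has a row for each falling segment $F$ and a column for each rising segment $S$. Its $(F,S)$ entry is
\[
\begin{cases}
z_t&\text{if $F$ and $S$ cross at step $t$,}\\
\epsilon_a&\text{if they meet at a valley of wire $a$,}\\
-\epsilon_a&\text{if they meet at a peak of wire $a$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{defn}

Reflection in the horizontal axis exchanges rising and falling segments, and it takes a valley of wire $a$ to a peak of wire $\bar a$. Since $\epsilon_{\bar a}=-\epsilon_a$, the matrix $Z_Q$ is symmetric when each row is listed in the same position as its mirror column.

\begin{ex}\label{ex:matrix}
Let $v=213465$ and $Q=(0,1,0,2,1,0,2,1)$, as in \cite[\S8]{EFRW}. Wire $3$ has one valley and wire $4$ has one peak; call their second segments $3'$ and $4'$. With rows $3,2,1,4'$ and columns $4,5,6,3'$,
\[
Z_Q=\begin{bmatrix}
z_1&z_2&z_4&1\\
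z_2&z_3&z_5&z_7\\
z_4&z_5&z_6&z_8\\
1&z_7&z_8&0
\end{bmatrix}.
\]
\end{ex}

We now fix the signs in $g$. Let $T_t$ agree with the identity matrix except in rows and columns $j,j+1$ for $j\in L_t$. There it has the block
\[
\begin{bmatrix}\epsilon_az_t&1\\1&0\end{bmatrix},
\]
where $a$ is the wire that descends at that crossing. Let $\Pi_t$ be the permutation matrix of $c_{\alpha_1}\cdots c_{\alpha_t}$. If wire $a$ descends across wire $b$ at step $t$, then
\begin{equation}\label{eq:unipotent}
\Pi_{t-1}T_t=(1+z_tH_t)\Pi_t,\qquad H_t=\epsilon_aE_{ab}+\epsilon_{\bar b}E_{\bar b\bar a}.
\end{equation}
Here the $E_{ab}$ are matrix units, and the second term is omitted if $b=\bar a$. The matrix $1+z_tH_t$ is symplectic. Choose diagonal sign matrices $D_t$ with $\Pi_tD_t\in G$ and $D_0=1$. Then $D_{t-1}T_tD_t$ is symplectic, so it has the form $x_{\alpha_t}(\pm z_t)\dot c_{\alpha_t}$. Column signs do not affect ranks, so we may take $g=T_1\cdots T_\ell$.

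\subsection{Equations for Kazhdan-Lusztig varieties}
Fix $0\le p,q\le2n$. Call an end of a wire \textbf{closed} if it is a left end at height $\le p$ or a right end at height $>q$. Call the other ends \textbf{open}.

\begin{defn}
Let $Z_{p,q}$ be obtained from $Z_Q$ by deleting the columns whose segments contain a closed end and the rows whose segments contain an open end. Let $\gamma_{p,q}$ be the number of columns of $Z_{p,q}$ plus the number of falling segments with two open ends. Put
\[
\rho_u(p,q)=\gamma_{p,q}-\kappa_u(p,q).
\]
A minor of $Z_{p,q}$ of size $\rho_u(p,q)+m$ is said to have \textbf{excess} $m$. Given a sufficient set $\mathcal E$, the \textbf{essential minors} are the minors of excess $1$ of the matrices $Z_{p,q}$ with $(p,q)\in\mathcal E$.
\end{defn}

\begin{prop}\label{prop:kernel}
At every point of $\kk^\ell$ we have $\dim\ker g_{[p],[q]}=\gamma_{p,q}-\rank Z_{p,q}$. Consequently $\rho_u(p,q)\ge0$, and every minor of excess $m$ lies in $I_{Q,u}^{(m)}$.
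\end{prop}

\begin{proof}
Given $\xi\in\kk^{2n}$, write the coordinates of $T_{t+1}\cdots T_\ell\,\xi$ on the wires between steps $t$ and $t+1$. The right ends then carry $\xi$, and the left ends carry $g\xi$. At a crossing, the value on the ascending wire does not change, so each rising segment $S$ carries a single value $\xi_S$. On the descending wire $a$, the value on the left exceeds the value on the right by $\epsilon_az_t\xi_S$. Summing along a falling segment $F$ of wire $a$ gives
\begin{equation}\label{eq:row}
\epsilon_a\bigl(\operatorname{right}(F)-\operatorname{left}(F)\bigr)+\sum_{S\text{ crosses }F\text{ at step }t}z_t\,\xi_S=0,
\end{equation}
where $\operatorname{left}(F)$ and $\operatorname{right}(F)$ are the values at the extremities of $F$. At a turn, this value is $\xi_S$ for the adjacent rising segment $S$.

Regard \eqref{eq:row} as a linear system in the $\xi_S$ and the values at the wire ends that lie on falling segments. Each solution comes from a unique $\xi$, and the coefficients of the $\xi_S$ form the matrix $Z_Q$. The kernel of $g_{[p],[q]}$ corresponds to the solutions that vanish at all closed ends. This condition deletes the stated columns. If $F$ has an open end, the value there occurs only in the equation of $F$. That equation then determines the value if $F$ has one open end, and leaves one free parameter if $F$ has two. The remaining equations have matrix $Z_{p,q}$, which proves the formula.

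It follows that $\rank Z_{p,q}\le\rho_u(p,q)$ on $V_{Q,u}$. A determinant vanishes to order at least $m$ wherever its matrix has corank at least $m$, which gives the last assertion.
\end{proof}

\subsection{Diagonal term orders}
The crossings on a level divide it into \textbf{chambers}. A chamber $\Gamma$ on level $j$ is \textbf{bounded} if it lies between two consecutive crossings on that level, say at steps $s<t$. We then put
\[
\mu_\Gamma=\frac{z_sz_t}{\prod z_r},
\]
with one factor $z_r$ for each crossing on level $j-1$ or $j+1$ at a step $r$ with $s<r<t$.

\begin{defn}
A term order is \textbf{diagonal} if the numerator of $\mu_\Gamma$ is larger than its denominator for every bounded chamber $\Gamma$.
\end{defn}

A lexicographic order is diagonal whenever the largest of $z_s,z_{s+1},\ldots,z_t$ is $z_s$ or $z_t$ for all $s<t$. This includes the order of Corollary~\ref{cor:upper}. Here are our main theorems.

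\begin{thm}\label{thm:main}
For every reduced word $Q$ and every set $\mathcal E$ sufficient for $u$, the essential minors form a Gr\"obner basis for $I_{Q,u}$ under every diagonal term order. The initial ideal is $K_{Q,u}$.
\end{thm}

\begin{thm}\label{thm:symbolic}
Suppose that $w=w_0u$ is $123$-avoiding, and let $k\ge1$. The products of minors whose excesses are positive and sum to $k$ form a Gr\"obner basis for $I_{Q,u}^{(k)}$ under every diagonal term order. The initial ideal is $K_{Q,u}^{(k)}$.
\end{thm}

In Theorem~\ref{thm:symbolic}, the factors may come from any of the matrices $Z_{p,q}$.

\begin{ex}
We continue Example~\ref{ex:matrix}. For $w=632541$, the essential minors of the Bott-Samelson matrix are not a Gr\"obner basis \cite[\S8]{EFRW}. Here we may take $\mathcal E=\{(3,3)\}$, and Theorem~\ref{thm:main} uses the $2\times2$ minors of the northwest $3\times3$ block of $Z_Q$. For $w=546132$ we may take $\mathcal E=\{(1,2)\}$. Then
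\[
Z_{1,2}=\begin{bmatrix}z_4&z_5&z_6\\1&z_7&z_8\end{bmatrix},\qquad\rho_u(1,2)=1,
\]
and the Gr\"obner basis is $\underline{z_4z_7}-z_5$, $\underline{z_4z_8}-z_6$, $\underline{z_5z_8}-z_6z_7$.
\end{ex}

\section{Routes and leading terms}\label{sec:routes}

Fix a diagonal term order. We identify the nonzero entries of $Z_Q$ with the crossings and turns of the diagram. A \textbf{matching} $M$ is a set of these points, no two on the same segment. Let $z^M$ be the product of the variables at its crossings.

We call $M$ \textbf{dominant} if $z^M\succ z^{M'}$ for every other matching $M'$ on the same rows and columns. The minor on these rows and columns then has leading term $\pm z^M$, in every characteristic. A subset of a dominant matching is dominant, because a competitor of the subset extends to a competitor of the whole. The \textbf{defect} of a matching $M$ in $Z_{p,q}$ is $\gamma_{p,q}-|M|$.

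\subsection{The matching of a route}

\begin{defn}
A \textbf{route} is a sequence $\pi=(j_0,\ldots,j_\ell)$ of levels such that, for each $t$, either $j_t=j_{t-1}$, or $j_t\in L_t$ and $|j_t-j_{t-1}|=1$. It \textbf{uses} step $t$ if $j_{t-1}=j_t\in L_t$. We write $z^\pi$ for the product of the $z_t$ over the steps used, and $d(\pi)$ for the number of $t$ with $j_t=j_{t-1}+1$.
\end{defn}

Draw $\pi$ as a curve that runs along level $j_{t-1}$ until abscissa $t+\frac13$, and there moves to level $j_t$. It passes through one crossing at each step it uses, and through no other crossing. A move down crosses a wire that has just ascended, and a move up crosses a wire that has just descended. Thus, reading from left to right:
\begin{equation}\tag{$*$}\label{eq:star}
\parbox{0.8\textwidth}{a rising segment can meet $\pi$ only by passing from below to above it, and a falling segment only by passing from above to below it.}
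\end{equation}
In particular, each segment meets $\pi$ at most once. Let
\[
M_\pi=\{\text{crossings on }\pi\}\cup\{\text{valleys above }\pi\}\cup\{\text{peaks below }\pi\}.
\]

\begin{lemma}\label{lem:matching}
Let $p=j_0$ and $q=j_\ell$. Then $M_\pi$ is a matching in $Z_{p,q}$ of defect $d(\pi)$.
\end{lemma}

\begin{proof}
The closed ends are the left ends above $\pi$ and the right ends below $\pi$. A rising segment begins at a valley or a left end, and finishes at a peak or a right end. By \eqref{eq:star} there are three cases for such a segment.
\begin{itemize}
\item It lies above $\pi$. If it begins at a valley, it is a column of $Z_{p,q}$, and that valley is its only point of $M_\pi$. Otherwise it is deleted and has no point of $M_\pi$.
\item It lies below $\pi$. The same holds, according to whether it finishes at a peak.
\item It passes from below to above $\pi$. It is then a column of $Z_{p,q}$, and neither extremity is in $M_\pi$. It has one point of $M_\pi$ if it meets $\pi$ at a crossing, and none if it meets $\pi$ at a move down.
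\end{itemize}
Likewise, a falling segment above $\pi$ either finishes at a valley, its only point of $M_\pi$, or is deleted and has no such point. For a falling segment below $\pi$, the same holds with its initial peak. A falling segment that meets $\pi$ is a row of $Z_{p,q}$ with at most one point of $M_\pi$.

So $M_\pi$ is a matching in $Z_{p,q}$ that misses exactly $d(\pi)$ columns. By \eqref{eq:star}, no falling segment has two open ends, so $\gamma_{p,q}$ is the number of columns.
\end{proof}

\begin{prop}\label{prop:dominant}
Let $M'\ne M_\pi$ be a matching on the same rows and columns as $M_\pi$. Then
\[
z^\pi/z^{M'}=\prod_{\Gamma\text{ bounded}}\mu_\Gamma^{\nu_\Gamma}
\]
for integers $\nu_\Gamma\ge0$ that are not all zero. In particular, $M_\pi$ is dominant.
\end{prop}

\begin{proof}
Travel along each matched rising segment from its point of $M_\pi$ to its point of $M'$. Travel along each matched falling segment from its point of $M'$ to its point of $M_\pi$. These paths form a nonzero cycle in the plane. Let $\nu_\Gamma$ be its clockwise winding number around the chamber $\Gamma$. Then $\nu$ is not identically zero, and it vanishes on chambers that are not bounded. On any piece of wire, the rightward flow of the cycle equals $\nu_{\text{below}}-\nu_{\text{above}}$.

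By the cases in Lemma~\ref{lem:matching}, the part of a matched rising segment above $\pi$ lies to the right of its point of $M_\pi$, and the part below $\pi$ lies to the left. For falling segments the sides are reversed. Hence the cycle moves only rightward above $\pi$ and only leftward below $\pi$. Going down a vertical line, $\nu$ therefore starts at $0$, weakly increases until we reach $\pi$, and then weakly decreases to $0$. So $\nu\ge0$.

Now let $X$ be a crossing, with chambers $\mathrm W,\mathrm E,\mathrm N,\mathrm S$ to its left, right, top and bottom. The rightward flow on the ascending wire is $\nu_{\mathrm S}-\nu_{\mathrm W}$ just before $X$, and $\nu_{\mathrm E}-\nu_{\mathrm N}$ just after. Their difference is
\begin{equation}\label{eq:crossing}
\nu_{\mathrm W}+\nu_{\mathrm E}-\nu_{\mathrm N}-\nu_{\mathrm S}=[X\in M_\pi]-[X\in M'].
\end{equation}
Summing \eqref{eq:crossing} over the crossings at step $t$ shows that $z_t$ has the same exponent on both sides of the stated identity.
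\end{proof}

Let $\Delta_\pi$ be the minor on the rows and columns of $M_\pi$. We have shown that
\begin{equation}\label{eq:routeminor}
\Delta_\pi\text{ has leading term }\pm z^\pi\text{ and excess }\kappa_u(j_0,j_\ell)-d(\pi).
\end{equation}

\subsection{Changing the starting level}

\begin{lemma}\label{lem:shift}
For every route $\pi$ and every $p$, some subset of $M_\pi$ is a matching in $Z_{p,j_\ell}$ of defect at most $d(\pi)+\max(j_0-p,0)$.
\end{lemma}

\begin{proof}
Passing from $(p-1,q)$ to $(p,q)$ closes one left end. This has one of four effects:
\begin{itemize}
\item a row is added, and $\gamma$ is unchanged;
\item a falling segment loses one of two open ends, so the matrix is unchanged and $\gamma$ drops by $1$;
\item a column is deleted, and $\gamma$ drops by $1$;
\item the end lies on a column already deleted, and nothing changes.
\end{itemize}
Restrict a matching to the new matrix. In each case its defect does not increase when $p$ increases by $1$, and it increases by at most $1$ when $p$ decreases by $1$. Now start from Lemma~\ref{lem:matching}.
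\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $J$ be generated by the leading monomials of the essential minors. We will prove
\begin{equation}\label{eq:chain}
\init_{\mathrm{lex}}I_{Q,u}\subseteq K_{Q,u}\subseteq J\subseteq\init_\prec I_{Q,u}.
\end{equation}
By \eqref{eq:compare}, all four ideals are then equal, which is the theorem. The first inclusion is Corollary~\ref{cor:upper}, and the last follows from Proposition~\ref{prop:kernel}. It remains to prove the middle one.

\subsection{Every nonface contains a leading term}
Fix $N\subseteq[\ell]$. Put $y_0=1$. Let $y_t=y_{t-1}c_{\alpha_t}$ if $t\notin N$ and this product is longer than $y_{t-1}$, and let $y_t=y_{t-1}$ otherwise. Thus $y=y_\ell$ is the Demazure product of the letters outside $N$.

\begin{lemma}\label{lem:demazure}
For all $p$ and $q$, there is a route $\pi$ that ends on level $q$, uses only steps in $N$, and satisfies $d(\pi)+\max(j_0-p,0)=\kappa_y(p,q)$.
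\end{lemma}

\begin{proof}
We prove the statement for the first $t$ letters, by induction on $t$. For $t=0$ it says that $\kappa_1(p,q)=\max(q-p,0)$.

If $t\in N$ or $q\notin L_t$, then $\kappa_{y_t}(p,q)=\kappa_{y_{t-1}}(p,q)$, and we extend a route by staying on level $q$. Otherwise $y_t(q)>y_t(q+1)$. Also $\kappa_{y_t}$ and $\kappa_{y_{t-1}}$ agree at $(p,q\pm1)$, since $q\pm1\notin L_t$. If $y_t(q)>p$, then $\kappa_{y_t}(p,q)=\kappa_{y_{t-1}}(p,q-1)+1$, and we move down from level $q-1$. If $y_t(q)\le p$, then $y_t(q+1)\le p$ as well. In that case $\kappa_{y_t}(p,q)=\kappa_{y_{t-1}}(p,q+1)$, and we move up from level $q+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be the support of a monomial of $K_{Q,u}$. The letters outside $N$ contain no reduced word for $u$, so $y\not\ge u$. Hence $\kappa_y(p,q)<\kappa_u(p,q)$ for some $(p,q)\in\mathcal E$.

Take the route $\pi$ of Lemma~\ref{lem:demazure}. By Lemma~\ref{lem:shift}, some subset of $M_\pi$ is a matching in $Z_{p,q}$ of defect less than $\kappa_u(p,q)$. This subset has more than $\rho_u(p,q)$ elements. Choose exactly $\rho_u(p,q)+1$ of them. By Proposition~\ref{prop:dominant} they form a dominant matching, so they give the leading term of an essential minor. This term divides $z^\pi$, which divides $\prod_{t\in N}z_t$. Therefore $K_{Q,u}\subseteq J$, and \eqref{eq:chain} holds.
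\end{proof}

\subsection{Small patches}
In \cite{EFRW} the cell of a $123$-avoiding $v$ is described by a matrix $M_{\overline v}$. It has a $1$ in each position $(v(h),h)$, a variable in each box of the Rothe diagram of $v$, and zeros elsewhere. Mirror boxes carry the same variable. A term order is called diagonal there if it selects the diagonal term of each minor of $M_{\overline v}$ in which that term is nonzero.

\begin{cor}\label{cor:small}
Let $v$ be $123$-avoiding. Over every field, the essential minors of $M_{\overline v}$ form a Gr\"obner basis for the ideal of $\mathcal N_{v,w}$, under every term order that is diagonal in the sense of \cite{EFRW}.
\end{cor}

\begin{proof}
A wire with a turn is the middle of a $321$ pattern in $w_0v$, so there are no turns. All products $H_sH_t$ then vanish, and \eqref{eq:unipotent} gives $g=(1+\sum_tz_tH_t)\Pi_\ell$. After reversing the order of the rows and changing the signs of some rows and columns, this is $M_{\overline v}$.

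Each entry $1$ of $g$ is alone in its row or in its column. Deleting from $g_{[p],[q]}$ the rows and columns of its entries $1$ leaves $Z_{p,q}$, bordered by zeros. So each of our essential minors is, up to sign, a minor of $g_{[p],[q]}$ of size $q-\kappa_u(p,q)+1$. The essential minors of $M_{\overline v}$ therefore include ours, and they all vanish on $\mathcal N_{v,w}$.

Finally, without turns, each bounded chamber is a quadrilateral formed by two rising and two falling wires. The numerator and denominator of $\mu_\Gamma$ are the diagonal and antidiagonal terms of the corresponding $2\times2$ minor of $M_{\overline v}$. So the term order is diagonal in our sense, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The class of term orders}

\begin{prop}\label{prop:cone}
A term order satisfies $\init_\prec I_{Q,u}=K_{Q,u}$ for all $u$ if and only if it is diagonal.
\end{prop}

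\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, let $\Gamma$ be a bounded chamber on level $n\pm i$, and let $\pi$ be the route that stays on this level. By \eqref{eq:routeminor} we have $\Delta_\pi\in I_{Q,c_i}$, and $z^\pi$ generates $K_{Q,c_i}$. Hence $I_{Q,c_i}=\langle\Delta_\pi\rangle$. It suffices to show that $z^\pi/\mu_\Gamma$ occurs in $\Delta_\pi$.

The crossings and turns around $\Gamma$ are alternately in and out of $M_\pi$. Exchanging them gives a matching with monomial $z^\pi/\mu_\Gamma$. We claim it is the only one. Mirror chambers have the same ratio $\mu$. The ratios on levels $\le n$ are multiplicatively independent, as their last variables are distinct. So for any matching with this monomial, the function $\nu$ of Proposition~\ref{prop:dominant} is the indicator of $\Gamma$ or of its mirror image. By \eqref{eq:crossing}, the left crossing of that chamber lies on $\pi$, so the chamber is $\Gamma$. Since $\nu$ determines the matching, the claim follows.
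\end{proof}

\section{Symbolic powers via network flows}\label{sec:flows}

In this section $u$ avoids $321$. Call $X\subseteq[2n]$ \textbf{balanced} if it contains exactly one of $h$ and $\bar h$ for each $h$. Put $\sigma_X(j)=|X\cap[j]|$. Then $X$ is balanced if and only if
\begin{equation}\label{eq:balanced}
\sigma_X(2n-j)=n-j+\sigma_X(j)\qquad\text{for all }j.
\end{equation}
The set
\[
A=\{h:u(h)>h\}\cup\{h>n:u(h)=h\}
\]
and its image $u(A)$ are balanced, and $\sigma_{u(A)}\le\sigma_A$. A $321$-avoiding permutation is increasing on its weak excedances and on its weak deficiencies. So $u$ is increasing on $A$ and on the complement of $A$.

Define the \textbf{profit} of a route to be
\[
\phi(\pi)=\sigma_A(j_\ell)-\sigma_{u(A)}(j_0)-d(\pi).
\]
Counting only elements of $A$ gives $\kappa_u(p,q)\ge\sigma_A(q)-\sigma_{u(A)}(p)$. By \eqref{eq:routeminor}, the minor $\Delta_\pi$ therefore has excess at least $\phi(\pi)$. Unlike the excess, the profit is a sum of separate contributions from the start, the moves and the finish of $\pi$. This is what allows us to use flows.

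Call a route \textbf{upper} if all its levels are at most $n$.

\begin{lemma}\label{lem:block}
Let $N\subseteq[\ell]$. Suppose that every upper route using only steps in $N$ has profit at most $0$. Then $[\ell]\setminus N$ contains a member of $\mathcal P(Q,u)$.
\end{lemma}

\begin{proof}
Put $X_0=u(A)$. Let $X_t=c_{\alpha_t}X_{t-1}$ if $t\notin N$ and we have $j\notin X_{t-1}$ and $j+1\in X_{t-1}$ for $j\in L_t$. Otherwise let $X_t=X_{t-1}$. All these sets are balanced, so the condition is the same for both elements of $L_t$. For $t\notin N$ and $j\in L_t$,
\[
\sigma_{X_t}(j)=\min\bigl(\sigma_{X_{t-1}}(j-1)+1,\ \sigma_{X_{t-1}}(j+1)\bigr).
\]
In all other cases $\sigma_{X_t}(j)=\sigma_{X_{t-1}}(j)$. When $j=n$, the two terms of the minimum agree by \eqref{eq:balanced}.

Fix $q\le n$ and trace this recursion backwards, choosing the first term whenever $j=n$. We obtain an upper route $\pi$ that ends on level $q$, uses only steps in $N$, and satisfies $\sigma_{X_\ell}(q)=\sigma_{u(A)}(j_0)+d(\pi)$. Since $\phi(\pi)\le0$, we get $\sigma_{X_\ell}(q)\ge\sigma_A(q)$. By \eqref{eq:balanced}, this inequality holds for all $q$.

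The function $\min(\sigma_{X_t},\sigma_A)$ has increments $0$ and $1$ and satisfies \eqref{eq:balanced}. So it equals $\sigma_{X'_t}$ for a balanced set $X'_t$, and we have $X'_0=u(A)$ and $X'_\ell=A$. If $X'_t\ne X'_{t-1}$, then $t\notin N$, and $\sigma_{X'_t}-\sigma_{X'_{t-1}}$ is the indicator of $L_t$. In that case $c_{\alpha_t}$ carries $X'_t$ to $X'_{t-1}$, and it is increasing on $X'_t$ and on its complement.

The product of these reflections, in increasing order of $t$, carries $A$ to $u(A)$ and is increasing on $A$ and on its complement. It therefore equals $u$. Every word for $u$ contains a reduced word for $u$.
\end{proof}

\begin{prop}\label{prop:packing}
Let $z^\ba\in K_{Q,u}^{(k)}$. There are routes $\pi_1,\ldots,\pi_r$, not necessarily distinct, such that $z^{\pi_1}\cdots z^{\pi_r}$ divides $z^\ba$ and $\sum_i\phi(\pi_i)\ge k$.
\end{prop}

\begin{proof}
Form an acyclic network with a source, a sink, and vertices $(t,j)$ for $0\le t\le\ell$ and $0\le j\le n$. It has the following arcs:
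\begin{itemize}
\item from the source to each $(0,j)$, with profit $-\sigma_{u(A)}(j)$;
\item from $(t-1,j')$ to $(t,j)$ whenever a route may have $j_{t-1}=j'$ and $j_t=j$, with profit $-1$ if $j=j'+1$ and profit $0$ otherwise;
\item from each $(\ell,j)$ to the sink, with profit $\sigma_A(j)$.
\end{itemize}
The paths from source to sink are the upper routes, with profit $\phi$. Give the arc from $(t-1,n-\alpha_t)$ to $(t,n-\alpha_t)$ capacity $a_t$, and leave the other arcs unbounded.

We maximize the total profit over flows of arbitrary value. If a route has positive profit, then $\Delta_\pi\in I_{Q,u}\ne R$, so the route uses some step. Hence the maximum is finite.

The incidence matrix of a network is totally unimodular, so this linear program and its dual have integral optimal solutions \cite[Chapters 12 and 13]{Schrijver}. Let $\omega_t\in\mathbb N$ be the dual variable of the $t$th capacity constraint. The maximum profit equals $\sum_ta_t\omega_t$. Adding the dual constraints along a path gives
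\[
\sum_{t\text{ used by }\pi}\omega_t\ \ge\ \phi(\pi)\qquad\text{for every upper route }\pi.
\]
So Lemma~\ref{lem:block} applies to $N=\{t:\omega_t=0\}$. It gives $P\in\mathcal P(Q,u)$ with $\omega_t\ge1$ on $P$. The maximum profit is thus at least $\ba(P)\ge k$. Now decompose an integral optimal flow into paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symbolic}]
The stated products lie in $I_{Q,u}^{(k)}$ by Proposition~\ref{prop:kernel}. By Theorem~\ref{thm:main} and Lemma~\ref{lem:sullivant}, $\init_\prec I_{Q,u}^{(k)}\subseteq K_{Q,u}^{(k)}$.

Conversely, let $z^\ba\in K_{Q,u}^{(k)}$. Take the routes of Proposition~\ref{prop:packing}, and discard those of profit at most $0$. The remaining matchings $M_{\pi_i}$ are dominant, and their minors have positive excesses with sum at least $k$. By discarding matchings or passing to subsets, we can make the sum exactly $k$. The product of the resulting minors has leading term dividing $z^\ba$.
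\end{proof}

\begin{cor}
Let $w$ be $123$-avoiding. The symbolic Rees algebra $\bigoplus_{k\ge0}I_{Q,u}^{(k)}\tau^k$ is generated over $R$ by the elements $\Delta\tau^m$, where $\Delta$ is a minor of excess $m>0$. If $u$ is a product of distinct simple reflections, then $I_{Q,u}^{(k)}=I_{Q,u}^k$ for all $k$.
\end{cor}

\begin{proof}
The first assertion is immediate. For the second, a reduced word for $u$ has at most one crossing on each level, so $\kappa_u(p,q)\le\max(q-p,0)+1$. Also $d(\pi)\ge\max(j_\ell-j_0,0)$. By \eqref{eq:routeminor}, every minor used in the preceding proof then has excess $1$.
\end{proof}

\section{Beyond \texorpdfstring{$123$}{123}-avoiding \texorpdfstring{$w$}{w}}\label{sec:beyond}

Theorem~\ref{thm:main} holds for every $w$, so one might hope that Theorem~\ref{thm:symbolic} does too. Both of its conclusions fail, already for the generic symmetric matrix. That matrix is $Z_Q$ for the \textbf{square word}
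\[
Q_\square=R_1R_2\cdots R_n,\qquad R_s=(0,1,\ldots,n-s).
\]
For $m\le n$ we regard $C_m$ as the subgroup of $C_n$ generated by $c_0,\ldots,c_{m-1}$. The next lemma is part of J.~Stembridge's study of fully commutative elements \cite{Stembridge}; we include a proof.

\begin{lemma}\label{lem:factor}
If $u\in C_m$ contains $321$, then $u=u'\,c_ic_{i-1}c_i\,u''$ for some $i\ge1$, with lengths adding.
\end{lemma}

\begin{proof}
In the diagram of a reduced word for $u$, the middle wire of the pattern has a turn. So there are two consecutive occurrences of a letter $i$ with no crossing between them on one of the adjacent levels. Choose such a pair as close together as possible. Since the word is reduced, $i\ge1$, and exactly one letter $i'\in\{i-1,i+1\}$ occurs between the pair. It occurs only once, as otherwise two of its occurrences would form a closer pair. Commuting letters produces the factor $c_ic_{i'}c_i$. If $i'=i+1$, apply the braid relation.
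\end{proof}

\begin{thm}\label{thm:sharp}
Let $u\in C_m$ and $n\ge3m+3$. Put $I=I_{Q_\square,u}$, and fix a diagonal term order. The following are equivalent:
\begin{enumerate}
\item $w=w_0u$ is $123$-avoiding;
\item $\init(I^{(k)})=(\init I)^{(k)}$ for all $k$;
\item $\init(I^{(3)})=(\init I)^{(3)}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:symbolic}, it suffices to show that (3) fails when $u$ contains $321$. Factor $u$ as in Lemma~\ref{lem:factor}.

Each of $R_1,\ldots,R_{2m+4}$ begins with $0,\ldots,m-1$, and $(0,\ldots,m-1)^m$ is a reduced word for the longest element of $C_m$. So we can choose a reduced subword $P'$ for $u'$ in $R_1\cdots R_m$, and a reduced subword $P''$ for $u''$ in $R_{m+5}\cdots R_{2m+4}$. Let $z^\ba$ be the product of all variables outside $P'\cup P''$. Every reduced word for $u$ has $|P'|+|P''|+3$ letters, so $z^\ba\in(\init I)^{(3)}$.

Commuting letters only reorders the variables and changes their signs. After commuting letters within $R_{m+2}R_{m+3}$, we may assume that this part of the word has the factor $Q_0=(i,i+1,i-1,i)$. Call its variables $\zeta_1,\ldots,\zeta_4$. Consider the lexicographic order that lists, from largest to smallest, the variables after $Q_0$ from right to left, then those before $Q_0$ from left to right, and then $\zeta_4,\ldots,\zeta_1$. This order is diagonal.

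Suppose that (3) holds. By Lemma~\ref{lem:sullivant} and \eqref{eq:compare}, it then holds for this lexicographic order too. So some $f\in I^{(3)}$ has leading monomial $z^\ba$. Taking successive leading coefficients gives $f_0\in\kk[\zeta_1,\ldots,\zeta_4]$ with leading monomial $\zeta_1\zeta_2\zeta_3\zeta_4$.

Apply Lemma~\ref{lem:peel} as each letter is removed. Use part (2) at the letters of $P'\cup P''$, where the degree is $0$, and part (1) elsewhere. This gives
\[
f_0\in I^{(3)}_{Q_0,\,c_ic_{i-1}c_i}.
\]
We may also use part (2) at two further letters, each of degree $1$. Using the letters $i$ and $i-1$ of $R_{m+4}$ gives $f_0\in I_{Q_0,c_i}$. Using the letter $i$ of $R_{m+4}$ and the letter $i$ of $R_{m+1}$ gives $f_0\in I_{Q_0,c_{i-1}}$.

The only ratio $\mu_\Gamma$ for $Q_0$ is $\zeta_1\zeta_4/\zeta_2\zeta_3$. By Theorem~\ref{thm:main}, Proposition~\ref{prop:dominant} and the proof of Proposition~\ref{prop:cone},
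\[
I_{Q_0,c_i}=\langle\zeta_1\zeta_4\pm\zeta_2\zeta_3\rangle,\qquad
I_{Q_0,c_{i-1}}=\langle\zeta_3\rangle,\qquad
I_{Q_0,c_ic_{i-1}c_i}=\langle\zeta_1,\zeta_3,\zeta_4\rangle.
\]
Hence $f_0=\zeta_3\,(\zeta_1\zeta_4\pm\zeta_2\zeta_3)\,f_1$, where $f_1$ has leading monomial $\zeta_2$. Along $\langle\zeta_1,\zeta_3,\zeta_4\rangle$, these three factors vanish to orders exactly $1$, $1$ and $0$. This contradicts $f_0\in\langle\zeta_1,\zeta_3,\zeta_4\rangle^3$.
\end{proof}

Theorem~\ref{thm:sharp} leaves open the possibility that products of minors always form a Gr\"obner basis, with a smaller initial ideal. The next example rules this out.

\begin{ex}\label{ex:failure}
Let $n=8$ and $Q=Q_\square$, and let $u$ begin $1,5,4,3,2,6,7,8$. Write $I=I_{Q,u}$ and $K=K_{Q,u}$. Let $x_{ab}=x_{9-b,9-a}$ be the variable at which wires $a$ and $8+b$ cross. Then $(x_{ab})$ is $Z_Q$ with its rows reversed, and every diagonal order selects the antidiagonal terms of its minors. The ideal $I$ is generated by the $2\times2$ minors of the northwest $2\times4$, $3\times3$ and $4\times2$ submatrices, and $K$ is generated by their antidiagonal terms.

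Writing $[\text{rows}\,|\,\text{columns}]$ for a minor, put
\[
f=[12|34]\,[34|12]\,[12|12]-[23|23]\,[14|12]\,[12|14]\ \in\ I^3.
\]
The leading terms of the two products cancel. Every other term contains one of $x_{11},x_{24},x_{33},x_{42}$, and these variables occur in no generator of $K$. So no term of $f$ lies in $K^3$. Exactly one term is divisible by $\theta=x_{13}x_{22}x_{31}$, and its cofactor $x_{11}x_{24}x_{42}$ is not in $K$. Thus $f\ne0$ and $\init f\notin K^3+\theta K$.

Suppose that a product of minors of $Z_Q$ lies in $I^{(3)}$ and that its leading term divides $\init f$. An antidiagonal cannot meet both the northwest and the southeast $4\times4$ block. So each factor equals a minor of the northwest block. If such a minor lies in $I^{(r)}$ with $r\ge1$, then by Lemma~\ref{lem:sullivant} its antidiagonal term stays in $K$ when any $r-1$ variables are removed. For $r\ge2$ this leaves only $\theta$ and $x_{14}x_{23}x_{32}x_{41}\in K^2$, each with $r=2$. Orders of vanishing along $I$ add under multiplication, so the leading term of the product lies in $K^3+\theta K$. This is a contradiction. Hence no set of products of minors of $Z_Q$ is a Gr\"obner basis for $I^{(3)}$ under a diagonal order.
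\end{ex}

Two questions remain that we do not settle. Theorem~\ref{thm:sharp} concerns large matrices, and we do not classify the individual pairs $(Q,u)$ for which the conclusions of Theorem~\ref{thm:symbolic} hold. We also do not treat the orthogonal groups, where Pfaffians are needed as well as minors \cite[\S8]{EFRW}.

\end{document}
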